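\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\title{An elementary proof of mixing for asymmetric logarithmic suspension flows over interval exchange transformations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulcigrai proved that, over almost every interval exchange transformation, a roof function with an asymmetric logarithmic singularity gives a mixing suspension flow. We give a short proof of this theorem. It uses neither renormalization nor partitions into stretched segments, and the only result on interval exchanges that it quotes is Keane's minimality theorem.
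\end{abstract}

\section{Introduction.}

\subsection{Motivation and main references.}
Logarithmic roof functions are the return times of area preserving surface flows with non-degenerate saddles, and saddle loops make their singularities asymmetric. Arnold \cite{Ar} asked whether the resulting suspension flows over rotations are mixing. Sinai and Khanin \cite{SK} showed that they are for almost every angle, and Kochergin \cite{Ko2} enlarged the set of angles. In higher genus the base is an interval exchange transformation (IET). Mixing over almost every IET is due to Ulcigrai \cite{Ul} for one singularity. Ravotti \cite{Ra} extended her method to several singularities and obtained a rate. The same circle of ideas has since given multiple mixing \cite{KKU,KR} and lower bounds on correlations \cite{LL}.

The proofs in \cite{Ul,Ra}, which are the only ones we know, have two long parts. The first estimates the Birkhoff sums of the derivatives of the roof by decomposing orbits into Rauzy--Veech towers. It needs a diophantine condition whose full measure comes from the exponential tail estimate of Avila, Gou\"ezel and Yoccoz \cite{AGY}. The second builds, through successive refinements, partitions into segments which are stretched with small distortion, and shows that the image of each segment equidistributes.

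In this paper both parts are replaced. A soft criterion (Lemma \ref{criterion}) reduces mixing to a weak law of large numbers for the function $1/x$. The weak law is derived from a Poincar\'e inequality on a finite graph (Lemma \ref{averaging}), under a diophantine condition whose full measure follows from a convexity argument (Lemma \ref{volume}). Not even the Masur--Veech theorem on unique ergodicity is assumed.

Several ingredients have predecessors. Mixing by shearing goes back to Kochergin \cite{Ko1} and Marcus \cite{Ma}. Lemma \ref{criterion} is a finite-difference analogue of the commutator criteria of Tiedra de Aldecoa and Richard \cite{Ti,RT}. Its hypothesis resembles the globally uniform shearing with which Kanigowski and Ravotti \cite{KR} pass from mixing to multiple mixing. The idea of studying an IET through its graphs of words and the shortest continuity interval of its iterates is Boshernitzan's \cite{Bo}. So are measure estimates of the type of Lemma \ref{volume}, for which we claim no novelty. The result closest to our Proposition \ref{equidistribution} is the quantitative Boshernitzan criterion of Chaika and Constantine \cite{CC}, proved with towers. It assumes a fixed lower bound on the normalized length of the shortest interval along a sequence of times. Our proof by telescoping $L^2$ norms lets this bound decay, and this is what makes the diophantine condition easy to verify. For rotations, weak laws for $1/x$ are studied by Auer and Schindler \cite{AS}.

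\subsection{Definitions and Main Result.}

\paragraph{Interval exchange transformations.}
Write $I=[0,1)$ and let $|J|$ be the Lebesgue measure of $J\subset I$. Fix $d\geq 2$ and a permutation $\pi$ of $\{1,\dots,d\}$ which is \emph{irreducible}: it preserves no set $\{1,\dots,j\}$ with $1\leq j<d$. Let $\Delta$ be the simplex of positive vectors $\lambda\in\mathbb{R}^d$ with sum $1$, and $\Leb$ its normalized Lebesgue measure. Put $\beta_0=0$, $\beta_j=\lambda_1+\dots+\lambda_j$ and $I_j=[\beta_{j-1},\beta_j)$. The IET $T=(\lambda,\pi)$ is the bijection of $I$ which translates each $I_j$ to the $\pi(j)$-th place. Birkhoff sums are denoted by
\[
S_n(g)=\sum_{i=0}^{n-1}g\circ T^i .
\]
We call $T$, or $\lambda$, \emph{Keane} if the orbits of $\beta_1,\dots,\beta_{d-1}$ are infinite and pairwise disjoint. Keane's theorem \cite{Ke} states that almost every $\lambda\in\Delta$ is Keane, and that all forward orbits of a Keane IET are dense.

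\paragraph{Suspension flows.}
A \emph{roof function} is a function $f\in C^2((0,1))$ with $\inf f>0$ and $\int f=1$. Let
\[
X=\{(x,y): 0<x<1,\ 0\leq y<f(x)\}\subset\mathbb{R}^2,
\]
and let $\mu$ be the Lebesgue measure on $X$. We ignore the null set of points lying over the orbit of $0$. The \emph{suspension flow} $\{\varphi_t\}$ is the $\mu$-preserving flow given for $t\geq0$ by
\begin{equation}\label{flow}
\varphi_t(x,y)=\big(T^rx,\ y+t-S_r(f)(x)\big),
\end{equation}
where $r\geq 0$ is the only integer for which the right-hand side lies in $X$. It is ergodic whenever $T$ is (see \cite{CFS}). It is \emph{mixing} if $\mu(\varphi_tA\cap B)\to\mu(A)\mu(B)$ as $t\to\infty$ for all measurable $A,B\subset X$.

\paragraph{Single asymmetric logarithmic singularity.}
The roof has a \emph{single asymmetric logarithmic singularity} at the origin if, for some positive constants $C^+\neq C^-$,
\[
\lim_{x\to0^+}x^2f''(x)=C^+,\qquad \lim_{x\to1^-}(1-x)^2f''(x)=C^- .
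\]
As in \cite{Ko2,Ul}, we compare $f'$ with $u(x)=1/x$ and $v(x)=1/(1-x)$. By l'H\^opital's rule, $f'/u\to-C^+$ at $0$ and $f'/v\to C^-$ at $1$. Hence for each $\eta>0$ there is $K_\eta$ such that
\begin{equation}\label{derivative}
|f'+C^+u-C^-v|\leq \eta\,(u+v)+K_\eta\qquad\text{on }(0,1).
\end{equation}
The second derivative will not appear again.

\paragraph{Main Result.}
We prove the main theorem of \cite{Ul}.

\begin{thm}[Ulcigrai]\label{main}
Let $\pi$ be irreducible. For almost every $\lambda\in\Delta$ and for every roof function $f$ with a single asymmetric logarithmic singularity at the origin, the suspension flow over $T=(\lambda,\pi)$ under $f$ is mixing.
\end{thm}

The set of full measure, given in Definition \ref{dioph}, does not depend on $f$.

\subsection{A criterion for mixing.}
A flow is mixing if it is ergodic and every time delay can be imitated by a small displacement of the initial point. To make this precise, note that $\mu(X\cap(X-\xi))\to1$ as $\xi\to0$ in $\mathbb{R}^2$. So the expression in (\ref{shear}) below is defined on a set of measure tending to $1$.

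\begin{lemma}[Mixing criterion]\label{criterion}
Let $T$ be ergodic. Suppose that for each $s>0$ there are vectors $\xi_t\in\mathbb{R}^2$ such that, as $t\to+\infty$, $\xi_t\to0$ and
\begin{equation}\label{shear}
\varphi_t(p+\xi_t)-\varphi_{t+s}(p)\longrightarrow0\quad\text{in $\mu$-measure.}
\end{equation}
Then $\{\varphi_t\}$ is mixing.
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu)$, and let $F,G$ be real continuous functions on $\mathbb{R}^2$ with compact support. A translation of the variable, followed by (\ref{shear}) and uniform continuity, gives
\begin{align*}
\langle F\circ\varphi_t,G\rangle
&=\int_{X\cap(X-\xi_t)}F\big(\varphi_t(p+\xi_t)\big)\,G(p+\xi_t)\ud\mu(p)+o(1)\\
&=\langle F\circ\varphi_{t+s},G\rangle+o(1).
\end{align*}
By density, $\langle(F\circ\varphi_s-F)\circ\varphi_t,G\rangle\to0$ for all $F,G\in L^2(\mu)$ and $s>0$. A function orthogonal to all the differences $F\circ\varphi_s-F$ is invariant under the flow, hence constant. So these differences span a dense subspace of the functions of zero mean. Therefore $\langle F\circ\varphi_t,G\rangle\to0$ whenever $\int F\ud\mu=0$, which is mixing.
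\end{proof}

\paragraph{Outline of the proof of Theorem \ref{main}.}
Section \ref{graphs} contains two lemmas on the graphs of words of an IET. In Section \ref{growth} they are used to show that, for almost every $T$, orbits of length $n$ equidistribute down to the scale $n^{-\theta}$, for every $\theta<1$. Every dyadic scale contributes equally to the integral of $1/x$, so this suffices to prove that $S_n(u)$ and $S_n(v)$ are asymptotic in measure to $n\log n$. By (\ref{derivative}), a horizontal displacement $h$ then makes a point gain about $(C^+-C^-)\,h\,t\log t$ in time $t$. In Section \ref{shearing} we choose $h$ so that the gain is $s$, and obtain (\ref{shear}).

\section{Graphs of words for IETs.}\label{graphs}

\subsection{The partitions and the graphs.}
Let $\PP_1=\{I_1,\dots,I_d\}$ and $\PP_n=\bigvee_{i=0}^{n-1}T^{-i}\PP_1$. Each atom of $\PP_n$ is named by its \emph{itinerary}, a word of length $n$ in the letters $1,\dots,d$. By induction on $n$, the atoms are the half-open intervals into which $I$ is cut by the points $T^{-i}\beta_j$, $0\leq i<n$, $1\leq j<d$. Set
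\[
\eps_n=\min_{J\in\PP_n}|J| .
\]
Assume that $T$ is Keane. Then the cutting points are distinct. They are also nonzero, because irreducibility gives $0=T\beta_j$ for some $1\leq j<d$. Thus
\begin{equation}\label{count}
\#\PP_n=(d-1)n+1 .
\end{equation}

The \emph{graph of words}\footnote{In symbolic dynamics it is called a Rauzy graph. It should not be confused with the graph of a Rauzy class.} $\Gamma_n$ has the atoms of $\PP_n$ as vertices and the atoms of $\PP_{n+1}$ as edges. The edge $e$ goes from the vertex containing $e$ to the vertex containing $Te$. In terms of itineraries, it goes from its prefix to its suffix. A dense forward orbit traces a path which visits every vertex infinitely often, so $\Gamma_n$ is strongly connected.

\subsection{The effect of one average.}
Write $A_mg=S_m(g)/m$. The operator $A_m$ preserves integrals and does not increase any $L^p$ norm. The next lemma says that, unless $\eps_{2m}$ is small, $A_m$ either makes a function of zero mean uniformly small or lowers its $L^2$ norm.

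\begin{lemma}[Averaging]\label{averaging}
Let $T$ be Keane and $m\geq2$ even. Let $g$ be constant on the atoms of $\PP_m$, with $\int g=0$. Then $A_mg$ is constant on the atoms of $\PP_{2m}$, and
\begin{equation}\label{poincare}
m\,\eps_{2m}\,\|A_mg\|_\infty\ \leq\ \|g\circ T^m-g\|_1\ \leq\ 4\big(\|g\|_2^2-\|A_mg\|_2^2\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $G=A_mg$ is constant on the atoms of $\PP_{2m-1}$, so it is a function on the vertices of $\Gamma_{2m-1}$. Its increment along an edge $e\in\PP_{2m}$ is the value $\delta_e$ of $G\circ T-G$ on $e$. Join a minimum of $G$ to a maximum by a simple path. Since $\int G=0$, we get
\[
\|G\|_\infty\leq\max G-\min G\leq\sum_e|\delta_e|\leq\frac{\|G\circ T-G\|_1}{\eps_{2m}}=\frac{\|g\circ T^m-g\|_1}{m\,\eps_{2m}} .
\]
For the second inequality put $\tilde g=g\circ T^{m/2}$. Then $A_mg=A_{m/2}\big(\frac{g+\tilde g}{2}\big)$, so the parallelogram law gives
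\[
\|\tilde g-g\|_2^2=4\|g\|_2^2-\|g+\tilde g\|_2^2\leq4\big(\|g\|_2^2-\|A_mg\|_2^2\big).
\]
Finally, $\|g\circ T^m-g\|_1\leq2\|\tilde g-g\|_1\leq2\|\tilde g-g\|_2$.
\end{proof}

\subsection{The length of the shortest atom.}

\begin{lemma}[Short atoms are rare]\label{volume}
For all $n\geq1$ and $\eps>0$,
\[
\Leb\{\lambda\in\Delta:\ \eps_{n+1}<\eps\}\leq3d^3n\eps .
\]
\end{lemma}

\begin{proof}
We may assume that $\kappa=dn\eps<1$. Sort the Keane vectors $\lambda$ into finitely many classes, according to their set of itineraries of length $n+1$. All members of a class have the same graph $\Gamma_n$. We fix a class, show that it is a convex polytope up to a null set, and bound the proportion of it on which $\eps_{n+1}<\eps$.

\emph{The polytope.} Let $W$ be the convex set of positive weights $w=(w_e)$ on the edges of $\Gamma_n$ which have sum $1$ and are \emph{balanced}: at each vertex the incoming weight equals the outgoing weight. Define $L:W\to\Delta$ by letting $(Lw)_j$ be the total weight of the edges whose itinerary begins with $j$. If $\lambda$ is in the class, the lengths of the atoms of $\PP_{n+1}$ form a point $w\in W$ with $Lw=\lambda$. We claim that, conversely, for every $w\in W$ the IET $T'=(Lw,\pi)$ has the itineraries of the class, and that the atom with itinerary $e$ has length $w_e$.

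Take $T$ in the class, and let $\nu$ be the measure which spreads the mass $w_e$ uniformly over each $e\in\PP_{n+1}(T)$. Define increasing homeomorphisms of $I$ by
\[
H(x)=\nu\big([0,x)\big),\qquad H_1(x)=\nu\big(T^{-1}[0,x)\big).
\]
The map $H_1TH^{-1}$ preserves Lebesgue measure. It is continuous and increasing on each interval $H(I_j)$, of length $(Lw)_j$, and it rearranges these intervals according to $\pi$. So it equals $T'$. Balance means that $\nu(V)=\nu(T^{-1}V)$ for each $V\in\PP_n(T)$. Hence $H$ and $H_1$ agree at the cutting points of $\PP_n(T)$, and
\[
(T')^{-1}(HV)=(T')^{-1}(H_1V)=H(T^{-1}V)\qquad\text{for }V\in\PP_k(T),\ k\leq n .
\]
Since $\PP_{k+1}=\PP_1\vee T^{-1}\PP_k$, induction on $k\leq n+1$ shows that $H$ maps each atom of $\PP_k(T)$ onto the atom of $\PP_k(T')$ with the same itinerary. As $|He|=w_e$, the claim follows.

Thus the affine map $L$ is injective on $W$, the class equals $L(W)$ up to a null set, and $\eps_{n+1}=\min_ew_e$ at $\lambda=Lw$. Discarding null classes, we may assume $\dim W=d-1$. Proportions of volume can then be computed in $W$.

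\emph{One edge.} An edge $e$ lies on a simple directed cycle, whose length is at most $dn$ by (\ref{count}). The uniform probability $c$ on the edges of this cycle is balanced, and $c_e\geq1/(dn)$. So the homothetic copy $(1-\kappa)W+\kappa c$ of $W$ is contained in $W\cap\{w_e\geq\eps\}$. The proportion of $W$ on which $w_e<\eps$ is therefore at most $1-(1-\kappa)^{d-1}\leq d^2n\eps$.

\emph{All edges.} It remains to see that at most $3d$ of the functions $w\mapsto w_e$ on $W$ are distinct. Call a vertex \emph{branching} if its in-degree or out-degree exceeds $1$. All degrees are positive and, by (\ref{count}), there are $d-1$ more edges than vertices. So there are between $1$ and $2(d-1)$ branching vertices, and at most $3(d-1)$ edges end at them. From any edge, move forward until a branching vertex is reached. By balance the weight does not change on the way, so it equals the weight of one of those edges.
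\end{proof}

\section{Growth of Birkhoff sums.}\label{growth}

\subsection{A diophantine-type condition for IETs.}

\begin{defn}\label{dioph}
An integer $k\geq1$ is \emph{good} for $T$ if $2^k\eps_{2^{k+1}}\geq k^{-1/4}$, and \emph{bad} otherwise. Let $\DD$ be the set of Keane IETs for which the bad integers have density zero.
\end{defn}

\begin{prop}\label{full}
For almost every $\lambda\in\Delta$, the IET $(\lambda,\pi)$ belongs to $\DD$.
\end{prop}

\begin{proof}
By Lemma \ref{volume}, $k$ is bad on a set of measure at most $6d^3k^{-1/4}$. Since $\sum k^{-5/4}<\infty$, the function $\lambda\mapsto\sum_{k\text{ bad}}1/k$ is integrable, hence finite almost everywhere. A set of integers whose reciprocals are summable has density zero.
\end{proof}

\subsection{Equidistribution in short intervals.}

\begin{prop}\label{equidistribution}
Let $T\in\DD$ and $0<\theta<1$. As $n\to\infty$,
\begin{equation}\label{visits}
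S_n(\chi_J)(x)=(1+o(1))\,n|J|,
\end{equation}
uniformly in $x\in I$ and in the intervals $J\subset I$ with $|J|\geq n^{-\theta}$. In particular $T$ is ergodic.
\end{prop}

\begin{proof}
Let $0<\alpha<1$ and $m=\lfloor n^\alpha\rfloor$. Throughout, $n$ is large.

\emph{Step 1: (\ref{visits}) holds uniformly in $x\in I$ and $J\in\PP_m$.}
Fix $\alpha'\in(\alpha,1)$, and put $\ell=\log_2n$ and $a=\ell^{-1/4}$. Let $k_0<\dots<k_N$ be the good integers in $[\alpha\ell,\alpha'\ell]$. Since $T\in\DD$, we have $N\sim(\alpha'-\alpha)\ell$. The numbers $m_i=2^{k_i}$ satisfy
\[
m\leq m_0,\qquad 2m_{i-1}\leq m_i\leq n^{\alpha'},\qquad m_i\,\eps_{2m_i}\geq a .
\]
Average successively at these scales, setting
\[
g=\frac{\chi_J}{|J|}-1,\qquad g_0=A_{m_0}g,\qquad g_i=A_{m_i}g_{i-1}\quad(1\leq i\leq N).
\]
By induction, $g_{i-1}$ has zero mean and is constant on the atoms of $\PP_{m_i}$, so Lemma \ref{averaging} applies at every step. Since $\|g\|_1\leq2$, the first inequality in (\ref{poincare}) gives $\|g_0\|_\infty\leq4/a$. Hence $\|g_0\|_2^2\leq\|g_0\|_1\|g_0\|_\infty\leq8/a$. The norms $\|g_i\|_\infty$ do not increase, so squaring (\ref{poincare}) and summing gives
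\[
Na^2\|g_N\|_\infty^2\leq\sum_{i=1}^Na^2\|g_i\|_\infty^2\leq16\sum_{i=1}^N\big(\|g_{i-1}\|_2^2-\|g_i\|_2^2\big)\leq\frac{128}{a}.
\]
Since $Na^3\sim(\alpha'-\alpha)\ell^{1/4}\to\infty$, we obtain $\|g_N\|_\infty\to0$, uniformly in $J$.

Now $1+g_N$ is a convex combination of the non-negative functions $\chi_J\circ T^j/|J|$ with $0\leq j<M$, where $M=2m_N=o(n)$. Therefore
\[
S_{n-M}(1+g_N)(x)\ \leq\ \frac{S_n(\chi_J)(x)}{|J|}\ \leq\ S_{n+M}(1+g_N)(T^{-M}x),
\]
and both bounds are $(1+o(1))\,n$.

\emph{Step 2: the atoms of $\PP_{2n}$ have length at most $n^{-\alpha}$.}
By (\ref{count}), the shortest atom $J_0$ of $\PP_m$ has length at most $1/(m+1)\leq n^{-\alpha}$. Let $x\in J\in\PP_{2n}$. By Step 1, $T^ix\in J_0$ for some $0\leq i<n$. As $i+m\leq2n$, the set $T^iJ$ lies in a single atom of $\PP_m$. So $T^iJ\subset J_0$, and $|J|\leq n^{-\alpha}$.

\emph{Step 3: general intervals.}
Choose $\alpha$ with $\alpha^2>\theta$. By Step 2, applied with $\lfloor m/2\rfloor$ in place of $n$, the atoms of $\PP_m$ have length $O(n^{-\alpha^2})=o(n^{-\theta})$. An interval $J$ with $|J|\geq n^{-\theta}$ thus lies between two unions of atoms of $\PP_m$, both of measure $(1+o(1))|J|$. Summing Step 1 over these atoms gives (\ref{visits}).

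Ergodicity follows, because the indicators of intervals span a dense subspace of $L^2(I)$ and their Birkhoff averages converge to constants.
\end{proof}

\subsection{Growth of Birkhoff sums of $u$ and $v$.}

\begin{prop}[Weak law]\label{weaklaw}
If $T\in\DD$, then $S_n(u)/(n\log n)$ and $S_n(v)/(n\log n)$ converge to $1$ in Lebesgue measure.
\end{prop}

\begin{proof}
For $K\geq1$ let $u_K=\min(u,K)$. Then $\int u_K=1+\log K$, and
\[
u_K=\int_0^K\chi_{\{u>\sigma\}}\ud\sigma
\]
is a superposition of indicators of intervals of length at least $1/K$. For $0<\theta<1$, Proposition \ref{equidistribution} therefore gives $S_n(u_{n^\theta})=(\theta+o(1))\,n\log n$ uniformly on $I$.

Put $Y_n=S_n(u_{n\log n})/(n\log n)$. Since $u_{n\log n}\geq u_{n^\theta}$ and $\theta$ is arbitrary, $(1-Y_n)^+\to0$ uniformly. On the other hand $\int Y_n=(1+\log(n\log n))/\log n\to1$. Hence
\[
\|Y_n-1\|_1=\int(Y_n-1)+2\int(1-Y_n)^+\longrightarrow0 .
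\]
Finally, $S_n(u)(x)=S_n(u_{n\log n})(x)$ unless $T^ix<1/(n\log n)$ for some $0\leq i<n$, and such points $x$ have measure at most $1/\log n$. The same proof applies to $v$, since the sets $\{v>\sigma\}$ are intervals of the same lengths.
\end{proof}

\section{Verification of the mixing criterion.}\label{shearing}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{full} we may assume $T\in\DD$. Then $T$ is ergodic by Proposition \ref{equidistribution}. Fix $s>0$. We verify (\ref{shear}) for
\[
\xi_t=(h,0),\qquad h=\frac{s}{(C^+-C^-)\,t\log t}.
\]
Say that a property holds for \emph{most} $p=(x,y)\in X$ if it holds on a set whose $\mu$-measure tends to $1$ as $t\to+\infty$. The projection of $\mu$ to $I$ is $f(x)\ud x$, which is absolutely continuous. So sets of $x$ whose Lebesgue measure tends to $0$ can be neglected.

\emph{The number of iterations.} Let $r=r(p,t)$ be the integer for which
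\[
\varphi_{t+s}(p)=\big(T^rx,\ y+t+s-S_r(f)(x)\big).
\]
Since $S_r(f)(x)\leq y+t+s<S_{r+1}(f)(x)$ and $\int f=1$, Birkhoff's theorem gives $r/t\to1$ almost everywhere. For each $0<\eta<1$, the integer $r$ thus lies between $\lfloor(1-\eta)t\rfloor$ and $\lceil(1+\eta)t\rceil$ for most $p$. The sums $S_n(u)$ and $S_n(v)$ increase with $n$, so Proposition \ref{weaklaw} yields
\begin{equation}\label{randomtime}
\frac{S_r(u)(x)}{t\log t}\to1,\qquad\frac{S_r(v)(x)}{t\log t}\to1\qquad\text{in $\mu$-measure.}
\end{equation}

\emph{The orbits in the base stay parallel.} Let $\rho=1/(t\sqrt{\log t})$, so that $|h|=o(\rho)$. The set of $x$ for which some $T^ix$, $0\leq i\leq2t$, is within $\rho$ of $\{\beta_0,\dots,\beta_d\}$ has measure $O(t\rho)=o(1)$. Hence, for most $p$, the points $T^ix$ with $0\leq i<r$ are all at distance more than $\rho$ from $\{\beta_0,\dots,\beta_d\}$. We consider only such $p$. For large $t$, the points $T^ix$ and $T^ix+h$ then lie in the same $I_j$, and by induction
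\begin{equation}\label{parallel}
T^i(x+h)=T^ix+h,\qquad0\leq i\leq r .
\end{equation}

\emph{The time gained.} By (\ref{parallel}) and the mean value theorem,
\[
D_t(p):=S_r(f)(x+h)-S_r(f)(x)=h\sum_{i=0}^{r-1}f'(\zeta_i),\qquad|\zeta_i-T^ix|\leq|h| .
\]
Since $T^ix\in(\rho,1-\rho)$ and $|h|=o(\rho)$, the ratios $u(\zeta_i)/u(T^ix)$ and $v(\zeta_i)/v(T^ix)$ tend to $1$ uniformly. Fix $\eta>0$, sum (\ref{derivative}) over the points $\zeta_i$ and divide by $t\log t$. By (\ref{randomtime}) and $r/t\to1$ we find, for most $p$,
\[
\left|\frac{D_t(p)}{h\,t\log t}+C^+-C^-\right|\leq3\eta .
\]
By the choice of $h$, this means that $D_t\to-s$ in $\mu$-measure.

\emph{Conclusion.} Let $q=\varphi_{t+s}(p)$ and
\[
q'=\big(T^r(x+h),\ y+t-S_r(f)(x+h)\big)=q+\big(h,\ -s-D_t(p)\big).
\]
We have shown that $q'-q\to0$ in measure. The flow preserves $\mu$, so the measure of the set of $p$ for which $q$ is within $\delta$ of $\mathbb{R}^2\setminus X$ does not depend on $t$. It tends to $0$ with $\delta$, because $f$ is continuous and hence almost every point of $X$ is interior. Therefore $q'\in X$ for most $p$. Also $p+\xi_t\in X$ for most $p$. When both hold, (\ref{flow}) says that $q'=\varphi_t(p+\xi_t)$. This proves (\ref{shear}), and the flow is mixing by Lemma \ref{criterion}.
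\end{proof}

\begin{rem}[Several singularities]
The position of the singularity played no role. Let $f$ be $C^1$ outside a finite set $Z\subset[0,1]$ containing $0$ and $1$, with $\inf f>0$ and $\int f=1$. Suppose that $(x-z)f'(x)\to-C_z^\pm$ as $x\to z^\pm$ within $(0,1)$, for each $z\in Z$. Put $C^+=\sum_{z<1}C_z^+$ and $C^-=\sum_{z>0}C_z^-$. The proof of Proposition \ref{weaklaw} applies to the functions
\[
u_z(x)=\frac{\chi_{(z,1)}(x)}{x-z}\quad(z<1),\qquad v_z(x)=\frac{\chi_{(0,z)}(x)}{z-x}\quad(z>0),
\]
whose truncations at height $K$ have integral $\log K+O(1)$. In (\ref{derivative}), replace $C^+u-C^-v$ by $\sum C_z^+u_z-\sum C_z^-v_z$, and $u+v$ by $\sum u_z+\sum v_z$. In the last proof, keep the orbit at distance $\rho$ from $Z$ as well. It follows that the flow is mixing whenever $T\in\DD$ and $C^+\neq C^-$. This recovers the qualitative theorem of \cite{Ra} on suspension flows, though not the rate obtained there.
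\end{rem}

\end{document}
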